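\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}_2}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The Quantization Condition and the Pl\"ucker Relation]
{On the Quantization Condition and the Pl\"ucker Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give an elementary proof of the theorem of Li and
Wang that the $A$-polynomial curve of a knot satisfies Gukov's
quantization condition, with denominator the order of the symbol
$\{l,m\}$ in $K_2$ of the function field. The finiteness of this
order comes from the Pl\"ucker relation, applied on an arbitrary
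triangulation of the knot exterior. The statement about periods then
comes from Cauchy's theorem. We use the defining relations of $K_2$,
but no theorem of algebraic $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}
The volume conjecture of Kashaev \cite{Kas} and of H.~Murakami and
J.~Murakami \cite{MM} predicts that the colored Jones polynomials of
a hyperbolic knot determine its volume. In Gukov's generalization
\cite{Guk}, the volume and the Chern--Simons invariant are continued
along the zero locus of the $A$-polynomial by integrating two
$1$-forms. His quantization condition asks that the periods of the
first form vanish and that those of the second be rational multiples
of $4\pi^2$. Li and Wang \cite[Theorem~3.3]{LW} proved this, and
showed that the order of the symbol $\{l,m\}$ is a common
denominator. Their argument combines four results: the theorem of
\cite{CCGLS}, proved with the Steinberg group, that the symbol is
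torsion over a finite extension of the function field; the transfer
map on $K_2$; Matsumoto's theorem; and the Beilinson--Deligne
regulator.

In this paper we prove the same theorem, for every knot and every
component of the curve, without quoting any of these. The main step
is to evaluate one explicit $1$-cochain on the loop
$\lambda\mu\lambda^{-1}\mu^{-1}$, lifted to the universal cover of
the knot exterior. The value is zero, by the Pl\"ucker relation and
the vanishing of $H_2$ of the exterior. It is also a multiple of
$\{l,m\}$, by a telescoping sum. This works in any rank, so a finite
field extension can be absorbed into the rank, and no transfer is
needed. The cochain is made from the determinant cocycle of Goncharov
and Fock \cite{Gon,FG}, and the closest earlier result is a formula
of Zickert \cite{Zi}. Remark~\ref{credit} gives the details.

The paper is arranged as follows. Section $2$ fixes the notation.
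In Section $3$ we treat the period of a symbol and the determinant
identity, then show that $\{l,m\}$ is torsion and prove the theorem.
We end with a comparison with earlier work.

\section{Terminology and Notation}
\subsection{}
Let $M$ be the exterior of a knot $K\subset S^3$, let
$\Gamma=\pi_1(M)$, and let $\lambda,\mu\in\Gamma$ be a commuting
longitude and meridian. By Alexander duality, $H_2(M;\Z)=0$.

Consider the components of the $SL_2(\C)$ character variety of $M$
whose image in the character variety of $\partial M$ has a curve as
its closure. Let $D_K\subset\C^*\times\C^*$ consist of the pairs
$(l,m)$ for which the character of
\begin{equation}\label{diag}
\rho(\lambda)=\diag(l,l^{-1}),\qquad \rho(\mu)=\diag(m,m^{-1})
\end{equation}
lies on one of these curves. The $A$-polynomial \cite{CCGLS} defines
the closure $\overline{D_K}\subset\C^2$. Each of the images omits
only finitely many points of its closure, and each character comes
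from at most two pairs. If $l$ or $m$ is different from $\pm1$, the
character determines \eqref{diag} up to conjugacy. Hence:
\begin{itemize}
\item[$(*)$] For all but finitely many $(l,m)\in\overline{D_K}$,
some $\rho:\Gamma\to SL_2(\C)$ satisfies \eqref{diag}.
\end{itemize}

\subsection{}
Fix an irreducible component $Y$ of $\overline{D_K}$, and regard
$l,m$ as elements of the field $E=\C(Y)$. Let $Y_h$ be the smooth
projective model of $Y$ with the zeros and poles of $l$ and $m$
removed. Loops are piecewise smooth and parametrized by $[0,1]$. In
an integral along a loop, $\arg$ starts in $[0,2\pi)$ and is
continued continuously, as in the computation of
\cite[Lemma~3.4]{LW}.

\subsection{}
As in \cite{LW}, we take $K_2(E)$ to be the abelian group generated
by symbols $\{a,b\}$, $a,b\in E^*$, subject to bimultiplicativity and
to $\{a,1-a\}=0$ for $a\neq1$. Since $-a=(1-a)/(1-a^{-1})$, we have
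$\{a,-a\}=0$. Let $\Kb(E)$ be the quotient of $K_2(E)$ by the
elements killed by $2$. In $\Kb(E)$ the signs of $a$ and $b$ do not
matter, so $\{a,a\}=0$ and $\{a,b\}=-\{b,a\}$. Put
\[
\Delta(a,b,c)=\{a,b\}+\{b,c\}+\{c,a\}=\{a/c,\,b/c\}\in\Kb(E).
\]
Then $\Delta$ is alternating, and is unchanged if its arguments
change sign or are multiplied by a common factor. Moreover,
\begin{gather}
\Delta(ta,b,c)=\Delta(a,b,c)+\{t,b/c\},\label{scale}\\
\Delta(a,b,c)=0\quad\text{if }\ a\pm b\pm c=0.\label{stein}
\end{gather}

\section{Periods, determinants and $K_2$ of a curve}
In this section we study Gukov's two forms
\begin{align*}
\eta&=\log|l|\,d\arg m-\log|m|\,d\arg l,\\
\omega&=\log|m|\,d\log|l|+\arg l\,d\arg m.
\end{align*}
Their periods are the two parts of one complex integral. We first
show that this integral respects the relations of $K_2(E)$, and then
that these relations force $\{l,m\}$ to have finite order.

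\subsection{The period of a symbol}
Let $f,g$ be loops in $\C^*$, with continuous logarithms $u,v$.
Following Beilinson \cite{Bei}, set
\[
I(f,g)=\int_0^1u\,dv-v(0)\bigl(u(1)-u(0)\bigr)\ \in\ \C/4\pi^2\Z.
\]
The increments of $u$ and $v$ lie in $2\pi i\Z$, so $I(f,g)$ does not
depend on the choice of logarithms. It is clearly bimultiplicative.

\begin{proposition}\label{period}
If $f$ is a loop in $\C\setminus\{0,1\}$, then $I(f,1-f)=0$.
\end{proposition}

\begin{proof}
Fix the base point $z_0=f(0)$. By Cauchy's theorem, $I(f,1-f)$
depends only on the homotopy class of $f$. It is additive under
concatenation, since the error is the increment of $v$ on the first
loop times the increment of $u$ on the second, which lies in
$4\pi^2\Z$. Take disjoint rays $L_0,L_1$ that start at $0,1$ and miss
$z_0$. The fundamental group is generated by loops that miss $L_0$
and loops that miss $L_1$, so it suffices to treat these.

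If $f$ misses $L_0$, use the branch of $\log z$ on $\C\setminus L_0$
that vanishes at $1$. Then $I=\int_f\log z\,dz/(z-1)=0$, because the
integrand is holomorphic on this simply connected domain. If $f$
misses $L_1$, use the branch of $\log(1-z)$ on $\C\setminus L_1$ that
vanishes at $0$. Integration by parts gives
$I=-\int_f\log(1-z)\,dz/z$, which is zero for the same reason.
\end{proof}

\subsection{A determinant identity}
Let $V$ be an $E$-vector space of dimension $N\geq2$, with a fixed
determinant form. A \emph{frame} is an ordered basis of $V$. Given
frames $P_0,\dots,P_n$ and a tuple $\nu=(\nu_0,\dots,\nu_n)$ of
non-negative integers with sum $|\nu|=N$, let $D(\nu)$ be the
determinant of the first $\nu_0$ vectors of $P_0$, the first $\nu_1$
vectors of $P_1$, and so on. Call the frames \emph{generic} if no
$D(\nu)$ vanishes. Write $e_i$ for the unit tuples. For a generic
triple define, as in \cite{FG},
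\[
\kappa(P_0,P_1,P_2)=\sum_{|s|=N-1}
\Delta\bigl(D(s+e_0),D(s+e_1),D(s+e_2)\bigr)\in\Kb(E).
\]
By the properties of $\Delta$, this is alternating and
$GL(V)$-invariant.

\begin{lemma}\label{det}
(1) For generic frames $P_0,\dots,P_3$,
\[
\sum_{i=0}^3(-1)^i\kappa(P_0,\dots,\widehat{P_i},\dots,P_3)=0.
\]
(2) Let $P,Q,R$ be generic, and let $g\in GL(V)$ have matrix
$\diag(g_1,\dots,g_N)$ in the frame $P$. Write $h_i(Q)$ for the
determinant $D(i-1,N-i+1)$ of the pair $P,Q$. Then
$h_i(gQ)=g_i\cdots g_N\,h_i(Q)$, and
\[
\kappa(P,gQ,gR)-\kappa(P,Q,R)=\sum_{i=1}^N\{g_i,\,h_i(R)/h_i(Q)\}.
\]
\end{lemma}

\begin{proof}
(1) For $|s|=N-1$, let $\Delta_i(s)$ be the value of $\Delta$ on the
three elements $D(s+e_j)$, $j\neq i$, in increasing order of $j$. We
claim that
\begin{equation}\label{two}
\sum_{i=0}^3(-1)^i\Delta_i(s)=0,\qquad
\sum_{i=0}^3(-1)^i\Delta_i(r+e_i)=0
\end{equation}
whenever $|s|=N-1$ and $|r|=N-2$. In the first sum the twelve symbols
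cancel in pairs. For the second, put $a_{ij}=D(r+e_i+e_j)$. Then
\[
\sum_{i=0}^3(-1)^i\Delta_i(r+e_i)
=\Delta(a_{01}a_{23},\,a_{02}a_{13},\,a_{03}a_{12}),
\]
since both sides expand to the sum of $\{a_{ij},a_{ik}\}$ over the
twelve even permutations $(i,j,k,n)$ of $(0,1,2,3)$. Divide $V$ by
the span of the $N-2$ vectors selected by $r$. In the resulting
plane, $a_{ij}=\pm\det(w_i,w_j)$, where $w_i$ is the image of the
$(r_i+1)$-st vector of $P_i$. The Pl\"ucker relation reads
$a_{01}a_{23}\pm a_{02}a_{13}\pm a_{03}a_{12}=0$, and \eqref{stein}
proves the claim.

Sum the first identity in \eqref{two} over all $s$, and subtract the
sum of the second over all $r$. This removes exactly the terms
$(-1)^i\Delta_i(s)$ with $s_i>0$. The terms with $s_i=0$ remain, and
they make up the sum in (1).

(2) Replacing $P$ by $g^{-1}P$ divides $D(i,j,k)$ by $g_1\cdots g_i$.
As $\det g=g_1\cdots g_N$, this gives the formula for $h_i(gQ)$.
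Next, $\kappa(P,gQ,gR)=\kappa(g^{-1}P,Q,R)$. Remove the common factor
from the term indexed by $s=(i-1,j,k)$. By \eqref{scale}, that term
has changed by
\[
\bigl\{g_i,\ D(i-1,j,k+1)/D(i-1,j+1,k)\bigr\}.
\]
The product of these ratios over $j+k=N-i$ telescopes to
$h_i(R)/h_i(Q)$.
\end{proof}

\subsection{}
We now apply the lemma on the knot exterior.

\begin{proposition}\label{torsion}
The symbol $\{l,m\}$ has finite order in $K_2(E)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a representation over $E$.} Using a finite presentation
of $\Gamma$, write the condition that $\rho:\Gamma\to SL_2$ be a
homomorphism satisfying \eqref{diag} as a finite system of polynomial
equations over $E$. The system has a solution in a finite extension
$F$ of $E$. Otherwise the Nullstellensatz would express $1$ as a
combination of the equations, and specializing at a general point of
$Y$ would contradict $(*)$.

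Regard $V=F^2$ as an $E$-vector space of dimension $N=2d$, where
$d=[F:E]$. Let $P$ be a frame consisting of a basis of $F\oplus0$
followed by a basis of $0\oplus F$. Since $l,m\in E$, in this frame
\[
\rho(\lambda)=\diag(l_1,\dots,l_N),\qquad
\rho(\mu)=\diag(m_1,\dots,m_N),
\]
where $(l_i,m_i)$ is $(l,m)$ for $i\leq d$ and $(l^{-1},m^{-1})$ for
$i>d$.

\emph{Step 2: a cochain.} Triangulate $M$ as a finite simplicial
complex, and lift the triangulation to the universal cover
$\widetilde M$. Assign a frame $Q_x$ to each vertex $x$ of
$\widetilde M$ so that $Q_{gx}=\rho(g)Q_x$ for $g\in\Gamma$, and so
that $P,Q_x,Q_y,Q_z$ are generic for every triangle $xyz$. To see
that this is possible, treat the frames at one vertex of each orbit
as unknowns. The vertices of a triangle lie in different orbits, so
each determinant in question is a non-zero polynomial in the
unknowns. There are countably many of these polynomials and $E$ is
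uncountable, so we can make them all non-zero. Define a $1$-cochain
on $\widetilde M$ by
\[
\phi(x,y)=\kappa(P,Q_x,Q_y).
\]
By Lemma~\ref{det}(1), $\delta\phi(x,y,z)=\kappa(Q_x,Q_y,Q_z)$. This
is $\Gamma$-invariant, so $\delta\phi$ descends to a $2$-cocycle on
$M$.

\emph{Step 3: two evaluations.} Choose a vertex $x$ and edge paths
$\alpha$ from $x$ to $\lambda x$ and $\beta$ from $x$ to $\mu x$.
Since $\lambda$ and $\mu$ commute,
\[
\sigma=\alpha+\lambda\beta-\mu\alpha-\beta
\]
is a cycle, so $\sigma=\partial W$ for a $2$-chain $W$ in
$\widetilde M$. The image of $\sigma$ in $M$ is the zero chain. Hence
the image of $W$ is a $2$-cycle, and it bounds because $H_2(M;\Z)=0$.
Therefore $\phi(\sigma)=\delta\phi(W)=0$.

On the other hand, summing Lemma~\ref{det}(2) over the edges of
$\beta$ gives
\[
\phi(\lambda\beta)-\phi(\beta)
=\sum_i\{l_i,\,h_i(Q_{\mu x})/h_i(Q_x)\}=\sum_{i\leq j}\{l_i,m_j\}.
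\]
In the same way,
\[
\phi(\alpha)-\phi(\mu\alpha)=-\sum_{i\leq j}\{m_i,l_j\}
=\sum_{i\geq j}\{l_i,m_j\}.
\]
Adding these, and using $l_1\cdots l_N=1$, we find in $\Kb(E)$ that
\[
0=\phi(\sigma)=\{l_1\cdots l_N,\,m_1\cdots m_N\}+\sum_i\{l_i,m_i\}
=2d\,\{l,m\}.
\]
Thus $4d\,\{l,m\}=0$ in $K_2(E)$.
\end{proof}

In \cite{LW}, the knot is hyperbolic, $Y$ passes through the point
given by the complete structure, and loops are based at a point $t_0$
above it with $m(t_0)=1$. Their theorem is that case of the
following.

\begin{theorem}\label{main}
Let $q$ be the order of $\{l,m\}$ in $K_2(\C(Y))$.\\
(i) The form $\eta$ is exact on $Y_h$.\\
(ii) If $\gamma$ is a loop in $Y_h$ based at a point $t_0$ with
$m(t_0)=1$, then
\[
\frac1{4\pi^2}\int_\gamma
\bigl(\log|m|\,d\log|l|+\arg l\,d\arg m\bigr)=\frac pq
\]
for some integer $p$.
\end{theorem}

\begin{proof}
By Proposition~\ref{torsion}, $q$ is finite. The equation
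$q\{l,m\}=0$ is a consequence of finitely many defining relations of
$K_2(E)$. Let $S\subset Y_h$ be the finite set of zeros and poles of
the functions that occur in them. If a loop $\gamma$ misses $S$, then
$(f,g)\mapsto I(f\circ\gamma,g\circ\gamma)$ satisfies these
relations, by bimultiplicativity and Proposition~\ref{period}. Hence
\[
q\,I(l\circ\gamma,m\circ\gamma)=0\quad\text{in }\C/4\pi^2\Z.
\]
Any loop in $Y_h$ can be pushed off $S$ by an arbitrarily $C^1$-small
perturbation, in which the base point may move. By continuity, the
equation holds for every loop in $Y_h$.

Now apply the lemma below. The imaginary part shows that all periods
of $\eta$ vanish, which is (i). If $m(\gamma(0))=1$, the real part
gives $q\int_\gamma\omega\in4\pi^2\Z$, which is (ii).
\end{proof}

\begin{lemma}\label{parts}
For every loop $\gamma$ in $Y_h$, modulo $4\pi^2\Z$,
\[
I(l\circ\gamma,m\circ\gamma)
=-\int_\gamma\omega+\arg m(\gamma(0))\int_\gamma d\arg l
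+i\int_\gamma\eta.
\]
\end{lemma}

\begin{proof}
Along $\gamma$ write $\log l=a+i\theta$ and $\log m=b+i\psi$. Then
\[
I=\int(a\,db-\theta\,d\psi)+\psi(0)\int d\theta
+i\Bigl(\int(a\,d\psi+\theta\,db)-b(0)\int d\theta\Bigr).
\]
Since $a$ and $b$ return to their initial values,
$\int a\,db=-\int b\,da$ and
$\int\theta\,db=b(0)\int d\theta-\int b\,d\theta$. Substituting gives
the formula.
\end{proof}

\begin{remark}\label{credit}
(i) Theorem~\ref{main} is due to Li and Wang, and its first part is
already in \cite{CCGLS}. Lemma~\ref{parts} is their computation
\cite[Lemma~3.4]{LW}. Proposition~\ref{period} is the classical
monodromy argument for the dilogarithm. It is the only part of the
theory of \cite{Bei,Bl,De} that the theorem needs.

(ii) The idea that the symbol vanishes because the boundary torus
bounds comes from \cite{CCGLS}. The cocycle $\kappa$ and
Lemma~\ref{det}(1) come from \cite{Gon,FG}, and such determinants
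have been applied to $3$-manifolds in \cite{BFG,DGG,GTZ}. For
generically decorated $SL_N(\C)$ representations on an ideal
triangulation, Zickert \cite{Zi} expresses the Dehn invariant through
the boundary eigenvalues; the case $N=3$ is in \cite{BFG}, and the
formula is stated in \cite{DGG}. It yields the relation
$\sum\{l_i,m_i\}=0$ in that setting, and he deduces it from the
symplectic properties of the gluing equations. Steps 2 and 3 obtain
the relation directly, with no ideal triangulation, no gluing
equations and no genericity hypothesis on the representation.

(iii) Restriction of scalars also underlies the construction of the
transfer in \cite{Mil}. Here it is applied to the representation, so
no map between $K$-groups has to be constructed. Since every
computation is made with symbols, Matsumoto's theorem is not needed
either.
\end{remark}

\end{document}
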